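# A short proof that tested Bousfield–Friedlander localizations are cofibrantly generated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandklayder, Bergner, Griffiths, Johnson and Santhanam showed that a Bousfield–Friedlander localization of a functor category is cofibrantly generated if it admits test morphisms. We give a short proof using one adjunction, one filtered colimit, and the factorizations that the localized model structure already has. The proof applies to arbitrary test morphisms and needs no left properness, cellularity or local presentability. We also isolate a smallness condition used tacitly in the original proof, and show by example that it cannot be omitted if generating sets are required to permit the small object argument.

## 1. The theorem

### Setting

Let $\mathcal C$ be an essentially small simplicial category, which we replace by a skeleton. Let $\mathcal D$ be a cofibrantly generated right proper simplicial model category with generating cofibrations $I_{\mathcal D}$. Let $\mathcal M=\operatorname{Fun}(\mathcal C,\mathcal D)$ be the category of simplicial functors, and write $R^c=\mathcal C(c,-)$.

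A *sequence* is an ordinal-indexed diagram that is continuous at limit ordinals. An object $A$ is *small* relative to a class of maps if $\operatorname{Hom}(A,-)$ preserves colimits of $\lambda$-sequences of such maps for all sufficiently large regular $\lambda$. It is *finite* if this holds for all limit ordinals $\lambda$. We write $K^\square$ for the class of maps with the right lifting property against $K$.

Of the standing assumptions of [BBGJS, Theorem 8.3] we use two.

* **(F)** The domains and codomains of $I_{\mathcal D}$ are finite relative to relative $I_{\mathcal D}$-cell complexes. In [BBGJS] this is Convention 6.2 for codomains and Remark 6.3 for domains.
* **(H)** The colimit of a sequence of homotopy pullback squares in $\mathcal D$ is a homotopy pullback. This is Convention 5.7(3) there. As in Section 5 of that paper, sequences may be transfinite.

For a simplicial functor $X\colon\mathcal C\to\mathrm{sSet}$ and $F\in\mathcal M$, put $F^X=\int_c F(c)^{X(c)}$. By the universal property of the end, $F\mapsto F^X$ is right adjoint to $B\mapsto X\otimes B$, where $(X\otimes B)(c)=X(c)\otimes B$. For $\alpha\colon X\to Y$ and $p\colon F\to G$, let $p^\alpha$ denote the square

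$$
\begin{array}{ccc}
F^Y&\longrightarrow&F^X\\
\downarrow&&\downarrow\\
G^Y&\longrightarrow&G^X .
\end{array}
$$

Suppose $\mathcal M$ has a right proper model structure. A *Bousfield endofunctor* is a functor $Q\colon \mathcal M\to\mathcal M$ that preserves weak equivalences and homotopy pullbacks, together with $\eta\colon\mathrm{id}\Rightarrow Q$ such that $\eta Q$ and $Q\eta$ are weak equivalences.

By the Bousfield–Friedlander theorem ([BF], [Bo, 9.3, 9.5]), there is a model structure $\mathcal M_Q$ with the same cofibrations as $\mathcal M$, whose weak equivalences are the maps that $Q$ sends to weak equivalences. Its fibrations, the *$Q$-fibrations*, are the fibrations of $\mathcal M$ whose naturality square for $\eta$ is a homotopy pullback.

Thus [BBGJS, Definition 8.1] says that a set $T$ of maps in $\operatorname{Fun}(\mathcal C,\mathrm{sSet})$ is a set of *test morphisms* if, for every fibration $p$ of $\mathcal M$,

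$$
p\text{ is a $Q$-fibration}\iff p^\alpha\text{ is a homotopy pullback for all }\alpha\in T. \tag{T}
$$

The collection $T$ is a set here, as it is in [Ta] and in the proof in [BBGJS].

**Theorem 1.** *Assume (F) and (H). Let $\mathcal M$ carry any cofibrantly generated right proper model structure, with generating sets $I$ and $J$. Let $Q$ be a Bousfield endofunctor with a set of test morphisms. Then there is a set $K$ of acyclic cofibrations of $\mathcal M_Q$ with the following properties.*

*(a) The acyclic fibrations of $\mathcal M_Q$ are $I^\square$, and its fibrations are $(J\cup K)^\square$.*

*(b) The domains of $K$ lie in the closure under colimits of the objects $R^c\otimes A$, where $c\in\mathcal C$ and $A$ is a domain or codomain of $I_{\mathcal D}$.*

### The meaning of "cofibrantly generated"

Part (a) says that $\mathcal M_Q$ is cofibrantly generated in the sense that both of its weak factorization systems are generated by sets [MRV, §2].

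The definition in [Hi] and [Ho], which [BBGJS] follows, also asks that the generating sets permit the small object argument. For $I$ this is given. Colimits of small objects are small [Hi, 10.4.8], so part (b) gives it for $J\cup K$ provided that

* **(S)** the domains of $J$ and the objects $R^c\otimes A$ in (b) are small relative to the acyclic cofibrations of $\mathcal M_Q$.

The proof in [BBGJS] takes (S) for granted. Its last step applies the smallness of $A$ to sequences arising from acyclic cofibrations of functors, and it does not revisit $J$.

Condition (S) is automatic in the usual settings (Section 3). In general it cannot be omitted: Section 4 gives an example satisfying all the printed hypotheses in which *no* set of generating acyclic cofibrations permits the small object argument. So we prove generation by sets with no added hypothesis, and we prove the smallness clause under the condition on which the original proof already relies.

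### Previous proofs

Biedermann and Röndigs [BR] proved cofibrant generation for the homotopy functor and $n$-excisive model structures. The general result is [BBGJS, Theorem 8.3], which also assumes that the fibrations of $\mathcal M$ are levelwise fibrations. Its proof has four stages:

1. Establish an analogue of axiom SM7 for $F^X$.
2. Turn each test into a projective cofibration by cofibrant replacement and a mapping cylinder.
3. Compare the resulting squares by pasting homotopy pullbacks.
4. Form pushout-products with $I_{\mathcal D}$ and check smallness.

Taggart [Ta] gave a second proof when $\mathcal D$ is proper and cellular or combinatorial. He identifies $\mathcal M_Q$ with a left Bousfield localization, which also yields cellularity or combinatoriality. That proof rests on Dugger's homotopy generators and on the existence theorem for left Bousfield localizations [Hi, 4.1.1], which supplies the generating set.

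### What is new

We leave the tests as they are and obtain $K$ by factoring maps in $\mathcal M_Q$. The only property of $F\mapsto F^X$ used in proving (a) is that it has a left adjoint. This removes the model structure on $\operatorname{Fun}(\mathcal C,\mathrm{sSet})$, the SM7 lemma, the replacement of tests, the pasting argument and the pushout-products. We use neither the existence theorem for localization at a set of maps nor the assumption that fibrations are levelwise. In exchange, we make use of the standing assumption (H), and our set $K$ is less explicit.

The argument also closes a gap. Stage 2 above asserts that every $X$ is simplicially homotopy equivalent to a projectively cofibrant diagram. This fails for $\mathcal C=\{0\to1\}$ and $X=(\partial\Delta^1\to\Delta^0)$: cofibrant diagrams are monomorphisms, so any map from $X$ to one identifies the two points. The tests in the applications in [BBGJS] have cofibrant domains and codomains and are unaffected.

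Obtaining generators by factoring a set of maps is familiar from Smith's theorem [Be]. The closure and cofinality argument below is a standard technique for accessible categories [AR].

## 2. Proof of Theorem 1

Let $\mathcal E$ be the category of commutative squares in $\mathcal D$, with the projective model structure [Hi, 11.6.1]. Its weak equivalences are cornerwise. Its generating cofibrations, which we call *cells*, are freely generated by a map of $I_{\mathcal D}$ at one corner. Attaching a cell changes each corner either by a pushout of that map or not at all.

We use two standard facts.

**(i)** *Filtered colimits of homotopy pullback squares are homotopy pullbacks.* This follows from (H), because an isomorphism-closed class of objects in a cocomplete category that is closed under colimits of sequences is closed under filtered colimits [AR, 1.5–1.7].

**(ii)** *If a composite $Z\to V\to W$ in $\mathcal E$ is a weak equivalence and $V$ is a homotopy pullback, then so is $W$.* The comparison map from the initial corner of a square to the homotopy pullback of the other three is functorial and homotopy invariant. So in $\operatorname{Ho}\mathcal D$ the comparison map of $W$ is a retract of that of $V$, which is invertible.

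We also need a version of the fact that a cell complex is the union of its finite subcomplexes (compare [TV], [MRV]). Let $\mathcal F\subset\mathcal E$ be a skeleton of the full subcategory of finite cell complexes.

**Lemma 2.** *Every square $W$ admits a weak equivalence $Z\to W$ in which $Z$ is the colimit of a diagram in $\mathcal F$.*

*Proof.* For $E\in\mathcal E$ put

$$
\Gamma E=\operatorname*{colim}_{(S\to E)\in\mathcal F/E}S=\int^{S\in\mathcal F}\operatorname{Hom}(S,E)\cdot S .
$$

Let $\mathcal P$ be the class of squares $E$ for which $\Gamma E\to E$ is invertible. It contains the finite cell complexes. By (F), the domains and codomains of cells are finite relative to cell attachments, and hence so are the objects of $\mathcal F$. The coend formula then shows that $\mathcal P$ is closed under colimits of sequences of cell attachments.

The small object argument gives a weak equivalence $Z_\lambda\to W$, where $\varnothing=Z_0\to Z_1\to\cdots\to Z_\lambda$ attaches one cell at a time. We show by induction on $\beta\le\lambda$ that every $E$ obtained from $Z_\beta$ by attaching finitely many cells lies in $\mathcal P$.

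The cases of zero and successors are immediate. Let $\beta$ be a limit. Applying finiteness to the attaching maps in turn, we can write $E=Z_\beta\sqcup_{Z_\gamma}E'$, where $\gamma<\beta$ and $E'$ is obtained from $Z_\gamma$ by attaching finitely many cells. So $E$ is the colimit of the sequence of cell attachments $(Z_\delta\sqcup_{Z_\gamma}E')_{\gamma\le\delta<\beta}$, whose terms lie in $\mathcal P$ by induction. Hence $E\in\mathcal P$.

In particular $Z_\lambda\in\mathcal P$. ∎

### Proof of (a)

The cofibrations are unchanged, so the acyclic fibrations are still $I^\square$.

**Construction of $K$.** For $\alpha\colon X\to Y$ in $T$, the functor $F\mapsto(F^Y\to F^X)$ from $\mathcal M$ to the arrow category of $\mathcal D$ has the left adjoint

$$
\ell_\alpha(B\to B')=(Y\otimes B)\sqcup_{X\otimes B}(X\otimes B').
$$

Regard a square $S$ as a morphism from its top row to its bottom row. Then $\ell_\alpha S$ is a map in $\mathcal M$, and maps of squares $S\to p^\alpha$ correspond naturally to maps of arrows $\ell_\alpha S\to p$.

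Factor $\ell_\alpha S$ in $\mathcal M_Q$ as an acyclic cofibration $j_{\alpha,S}$ followed by a $Q$-fibration $q$. The map of arrows $(j_{\alpha,S},\mathrm{id})\colon\ell_\alpha S\to q$ corresponds to a map $S\to q^\alpha$. Factor this in $\mathcal E$ as a cofibration followed by a weak equivalence:

$$
S\rightarrowtail H_\alpha S\xrightarrow{\ \sim\ }q^\alpha .
$$

By (T), $H_\alpha S$ is a homotopy pullback. Moreover,

$$
\text{if }p\in\{j_{\alpha,S}\}^\square,\text{ then every map }S\to p^\alpha\text{ factors through }H_\alpha S. \tag{$*$}
$$

Indeed, given $(u,v)\colon\ell_\alpha S\to p$, choose a lift $d$ with $d\,j_{\alpha,S}=u$ and $pd=vq$. Then $(u,v)$ factors through $(d,v)\colon q\to p$, so its adjoint factors through $q^\alpha$.

Close $\mathcal F$ under finite colimits and the operations $H_\alpha$ for $\alpha\in T$. This takes $\omega$ steps and produces a small full subcategory $\mathcal A\subset\mathcal E$. Put

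$$
K=\{\,j_{\alpha,S}\mid \alpha\in T,\ S\in\mathcal A\,\}.
$$

**Verification.** Every $Q$-fibration lies in $(J\cup K)^\square$. Conversely, let $p\in(J\cup K)^\square$. Then $p$ is a fibration of $\mathcal M$, so by (T) it suffices to show that $W=p^\alpha$ is a homotopy pullback for each $\alpha\in T$.

The category $\mathcal A/W$ has finite colimits, so it is filtered. By $(*)$, each of its objects maps to one whose underlying square is a homotopy pullback. Such objects therefore form a filtered cofinal full subcategory. By (i),

$$
V=\operatorname*{colim}_{(S\to W)\in\mathcal A/W}S
$$

is a homotopy pullback. The weak equivalence $Z\to W$ of Lemma 2 factors through $V$, because $Z$ is the colimit of a diagram in $\mathcal A/W$. By (ii), $W$ is a homotopy pullback. ∎

### Proof of (b)

Let $\mathcal N\subset\mathcal M$ be the colimit closure in (b). It is closed under retracts, since these are coequalizers. Call $B\in\mathcal D$ *tame* if $R^c\otimes(L\otimes B)\in\mathcal N$ for all $c$ and all simplicial sets $L$.

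Tame objects are closed under colimits, and in particular $\varnothing$ is tame. Suppose $B$ is tame and $B\to B'$ is a cofibration. Then $L\otimes B\to L\otimes B'$ is a cofibration, so $L\otimes B'$ is a retract of an object obtained from $L\otimes B$ by attaching $I_{\mathcal D}$-cells. Hence $B'$ is tame. It follows that all corners of all squares in $\mathcal A$ are tame.

By the co-Yoneda lemma, every $F\in\mathcal M$ is the coequalizer of

$$
\coprod_{c,d}R^d\otimes\bigl(\mathcal C(c,d)\otimes F(c)\bigr)\rightrightarrows\coprod_c R^c\otimes F(c). \tag{$**$}
$$

So $X\otimes B\in\mathcal N$ for every $X$ and every tame $B$. The domain of each map in $K$ is a pushout of three such objects. ∎

## 3. Cases in which (S) is automatic

**Locally presentable $\mathcal D$.** Every object of $\mathcal D$ is small relative to all maps. Since $\operatorname{Hom}(R^c\otimes B,F)=\operatorname{Hom}(B,F(c))$, formula $(**)$ shows that the same holds in $\mathcal M$. So (S) holds for every model structure on $\mathcal M$.

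In this case (F), Lemma 2 and part (b) are all unnecessary. Take $\mathcal F$ to be a small dense full subcategory of $\mathcal E$ and $Z=W$. The proof of (a) is then the entire proof.

**Levelwise cofibrations.** Suppose the cofibrations of $\mathcal M$ are levelwise cofibrations and the domains of $J$ are small relative to the cofibrations of $\mathcal M$. This holds for the projective structure whenever $\mathcal D$ is finitely generated or cellular. We use the following fact [Ho, 2.1.16].

**(iii)** *If a set of maps permits the small object argument, then an object that is small relative to its relative cell complexes is also small relative to their retracts.*

By (F) and (iii), the objects $R^c\otimes A$ are small relative to the cofibrations of $\mathcal M$, so (S) holds. By (b), $\mathcal M_Q$ inherits both suppositions. Localizations can therefore be iterated, as is done for the $n$-excisive model structure in [BBGJS].

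## 4. Condition (S) cannot be omitted

This section is not used in the proof of Theorem 1.

**Proposition 3.** *There are $\mathcal C,\mathcal D,\mathcal M,Q$ satisfying all the printed hypotheses of [BBGJS, Theorem 8.3] such that no set of generating acyclic cofibrations for $\mathcal M_Q$ permits the small object argument in the sense of [BBGJS, Definition 5.1].*

*Proof.* We use a special case of the recognition theorem [Ho, 2.1.19]. In a bicomplete category, let $\mathcal W$ be closed under retracts and satisfy two-out-of-three, and let $J\subset I$ be sets permitting the small object argument. If relative $J$-cell complexes lie in $\mathcal W$ and $I^\square=J^\square\cap\mathcal W$, then $I$ and $J$ generate a model structure with weak equivalences $\mathcal W$.

**The category $\mathcal D$.** Let $k=\mathbb F_2$. Let $\mathcal D$ be the category of Hausdorff topological $k$-vector spaces $V$ equipped with a continuous linear map $\phi\colon V\to k$. It is bicomplete. A colimit is the algebraic colimit, given the finest group topology making the structure maps continuous, modulo the closure of $0$.

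Let $e(V)\in\{0,1\}$ be the rank of $\phi$. The value of $e$ on a colimit is the supremum of its values on the terms. Put $P=(k,0)$ and $A=(k,\mathrm{id})$. Take as weak equivalences the maps preserving $e$, and let

$$
J_{\mathcal D}=\{0\to P\},\qquad I_{\mathcal D}=\{0\to P,\ 0\to A\}.
$$

Then $I_{\mathcal D}^\square$ consists of the surjections, and $J_{\mathcal D}^\square$ consists of the maps that are surjective on $\ker\phi$. The recognition theorem applies. We check the required properties.

* Relative cell complexes have the form $V\to V\times U$ with $U$ discrete. This gives (F).
* If $V\to V''$ is a fibration, then $e(V\times_{V''}V')=\min(e(V),e(V'))$. So $\mathcal D$ is right proper. A square is a homotopy pullback exactly when $e$ of its initial corner is the minimum of $e$ on the two adjacent corners.
* Every element of a sequential colimit comes from some stage, and $e$ is eventually constant. So sequential colimits preserve weak equivalences, fibrations and homotopy pullbacks.
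* Define $\operatorname{Map}(V,V')_n=\operatorname{Hom}(V,V')^{n+1}$, $L\otimes V=\coprod_{L_0}V$ and $V^L=\prod_{L_0}V$. The pushout-product of a cofibration $i$ with $L\subset L'$ is a coproduct of an identity and copies of $i$. It preserves $e$ if $i$ does, if $L\neq\varnothing$, or if $L'=\varnothing$. So $\mathcal D$ is a simplicial model category.

**The category $\mathcal M$.** Let $\mathcal C=\{0\to1\}$. With isomorphisms as weak equivalences, $\mathcal C$ is itself a cofibrantly generated simplicial model category whose objects are cofibrant, fibrant and finitely presentable. So it satisfies the conventions of [BBGJS].

Objects of $\mathcal M$ are arrows $F_0\to F_1$. Take the levelwise weak equivalences, and adjoin the map

$$
t\colon(P\xrightarrow{=}P)\longrightarrow(P\to0)
$$

to both projective generating sets. The domain of $t$ represents $\operatorname{Hom}(P,F_0)$, and $t_0$ is an identity, so both enlarged sets permit the small object argument. Pushouts of $t$ preserve $e$ at both levels.

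The recognition theorem therefore gives a cofibrantly generated model structure. Its fibrations are levelwise fibrations. Hence it is right proper, and its homotopy pullbacks are the levelwise ones.

The functor $QF=(F_1\xrightarrow{=}F_1)$, with the evident $\eta$, is a Bousfield endofunctor. For $p\colon F\to G$, the naturality square of $\eta$ is trivially a homotopy pullback at level $1$. At level $0$ it is $p^\alpha$ for $\alpha\colon R^1\to R^0$. So $\{\alpha\}$ is a set of test morphisms.

**Failure of smallness.** Let $J'$ be any set of generating acyclic cofibrations for $\mathcal M_Q$. The map $(0\to A)\to(A\xrightarrow{=}A)$ is a weak equivalence in $\mathcal M_Q$ but not in $\mathcal M$, so the two model structures differ. Hence some map in $J'$ is not a levelwise weak equivalence. Its domain $U$ must have $e(U_0)=0$ and $e(U_1)=1$.

Pushouts of $t$ are acyclic cofibrations of $\mathcal M_Q$. By (iii), it therefore suffices to show that $U$ is not small relative to them.

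Let $\lambda$ be any infinite regular cardinal. For $\beta\le\lambda$ put

$$
G^\beta=\Bigl(\ \bigoplus_\lambda k\longrightarrow k^{\lambda\setminus\beta}\times k\ \Bigr).
$$

The source is discrete with $\phi=0$. The target has the product topology, and $\phi$ is its last coordinate. The arrow is $x\mapsto(x|_{\lambda\setminus\beta},0)$.

The projection $G^\beta\to G^{\beta+1}$ is the pushout of $t$ along the $\beta$-th basis vector. For each limit $\beta\le\lambda$ we have $G^\beta=\operatorname{colim}_{\gamma<\beta}G^\gamma$, because the finitely supported vectors are dense in $k^\beta$.

Let $\mathbf 1\in k^\lambda$ be the all-ones vector. Consider the two maps $U\to G^0$ that are zero at level $0$ and are given at level $1$ by

$$
u\mapsto(0,\phi(u))\qquad\text{and}\qquad u\mapsto(\phi(u)\mathbf 1,\phi(u)).
$$

They are well defined because $e(U_0)=0$. They agree in $G^\lambda$. Since $e(U_1)=1$, they differ in every $G^\beta$ with $\beta<\lambda$. So $U$ is not small relative to pushouts of $t$. ∎
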